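\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.25cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coercivity via the slope condition]{Coercivity via the slope condition:
a short proof for symmetry groups of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Bi\`evre and Rota Nodari that a
generalized Vakhitov-Kolokolov slope condition makes the Lyapunov function of a
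relative equilibrium locally coercive. One argument covers both the Hilbert and
the Banach space versions. It uses the spectral theorem, a dimension count and
one quadratic identity. It gives an explicit constant, and shows that the
non-degeneracy and domain assumptions of the original theorem can be dropped.
We compare it with earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Vakhitov-Kolokolov slope condition}~\cite{vk} tests the stability of a
solitary wave by examining how the conserved quantities vary along a family of
such waves. De Bi\`evre and Rota Nodari~\cite{DR} formulated it for Hamiltonian
systems on a Banach space with a symmetry group of any finite dimension. Their
main theorem says that it implies the coercivity estimate on which the
energy-momentum method rests. The purpose of this note is to prove that theorem
by a direct computation.

The estimate concerns the Hessian $B$ of the Lyapunov function. In general $B$
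has negative directions, and one must show that it is uniformly positive on the
vectors that satisfy the linearized constraints and are orthogonal to its
kernel. For one-dimensional groups this was done in~\cite{gssI,stuart}, and
larger groups were considered in~\cite{gssII} before~\cite{DR}. The usual
strategy has two stages. One first determines the sign of $B$ on the constrained
space, either by hand or from an index formula~\cite{maddocks,KP,TZ}. One then
has to turn positivity into a uniform lower bound, which in infinite dimensions
takes a separate argument. In~\cite{DR} this is done by compressing the
linearized operator to the constrained space, proving that the compression is
self-adjoint, and locating its essential spectrum.

We obtain the uniform bound in one stage. The slope condition provides a negative
definite subspace $X$, of the largest possible dimension, that is $B$-orthogonal
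to every constrained vector $v$. We subtract from $v$ the vector $x\in X$ that has
the same negative spectral component. Then
\[
B(v,v)=B(v-x,v-x)+|B(x,x)|.
\]
The first term on the right controls $v-x$ modulo the kernel, by the spectral
gap. The second controls $x$, since $X$ is finite dimensional. Together they
control $v$.

The subspace $X$ comes from~\cite{gssII,DR}, and the underlying geometry is
classical in the theory of Pontryagin spaces~\cite{bognar}. Our contribution is
this shortcut to the estimate.

The paper is arranged as follows. Section~\ref{s:setting} describes the setting
and Section~\ref{s:main} states the result. Section~\ref{s:lemma} derives two
standard identities, and Section~\ref{s:proof} contains the proof. The remaining
sections are not needed for it: Section~\ref{s:examples} illustrates the explicit
constant, and Section~\ref{s:link} gives a more detailed comparison with the
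literature.

\section{The energy-momentum setting}\label{s:setting}

\subsection{Relative equilibria}
Let $(E,\|\cdot\|_E)$ be a real Banach space carrying a scalar product
$\langle\cdot,\cdot\rangle$ whose norm satisfies $\|v\|\le\|v\|_E$. We denote by
$\hat E$ the completion of $E$ for $\|\cdot\|$. The symbol $\perp$ always refers to
$\langle\cdot,\cdot\rangle$. A typical case is $E=H^1$, $\hat E=L^2$.

\medskip
\noindent{\bf Hypothesis 1.} We are given $H\in C^2(E,\R)$, $F\in C^2(E,\R^m)$, an
open set $\Omega\subset\R^m$ and a $C^1$ map $\xi\in\Omega\mapsto u_\xi\in E$ such
that
\begin{equation}\label{eq:stat}
D_{u_\xi}H-\xi\cdot D_{u_\xi}F=0\qquad\text{for all }\xi\in\Omega .
\end{equation}

\medskip
Thus $u_\xi$ is a critical point of the Lyapunov function $\Lcal_\xi=H-\xi\cdot F$.
We write $W(\xi)=\Lcal_\xi(u_\xi)$ for the critical value. The function $W$ is
$C^2$, by Lemma~\ref{lem:identities} below.

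In the energy-momentum method, $H$ is a Hamiltonian invariant under an
$m$-dimensional Lie group, $F$ is the momentum map, and the $u_\xi$ are relative
equilibria. One puts $\mu_\xi=F(u_\xi)$, $\Sigma_{\mu_\xi}=F^{-1}(\mu_\xi)$ and
$T_{u_\xi}\Sigma_{\mu_\xi}=\Ker D_{u_\xi}F$, and lets $\Ocal_{u_\xi}$ be the orbit of
$u_\xi$ under the coadjoint stabilizer of $\mu_\xi$. The goal is to find $\delta>0$
such that
\begin{equation}\label{eq:goal}
D^2_{u_\xi}\Lcal_\xi(v,v)\ge\delta\|v\|_E^2\qquad\text{for all }
v\in T_{u_\xi}\Sigma_{\mu_\xi}\cap(T_{u_\xi}\Ocal_{u_\xi})^\perp .
\end{equation}
For the passage from~\eqref{eq:goal} to orbital stability, see \cite[Section~2]{DR}
and \cite[Section~8]{DGR}. Neither the group nor the symplectic structure will
play a role in our proof.

\subsection{The Hessian and its operator}
From now on we fix $\xi\in\Omega$ and write
\[
B=D^2_{u_\xi}\Lcal_\xi,\qquad
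\Ker B=\{z\in E\mid B(z,v)=0\text{ for all }v\in E\}.
\]
The form $B$ is bounded and symmetric on $E$. We assume a G\aa rding inequality.

\medskip
\noindent{\bf Hypothesis 2.} There are $\varepsilon,C>0$ such that
\begin{equation}\label{eq:garding}
B(v,v)\ge\varepsilon\|v\|_E^2-C\|v\|^2\qquad\text{for all }v\in E .
\end{equation}

\medskip
The norm $(B(v,v)+C\|v\|^2)^{1/2}$ is then equivalent to $\|v\|_E$. So $B$, with
domain $E$, is a closed, densely defined symmetric form in $\hat E$, bounded below
by $-C$. By the representation theorems for such forms
\cite[Chapter~VI, Theorems~2.1, 2.6 and~2.23]{kato} and the spectral theorem,
which hold in real spaces by complexification, there is a unique self-adjoint
operator $L\ge-C$ in $\hat E$ with $\Dcal(L)\subset E$ and
\begin{equation}\label{eq:L}
B(z,v)=\langle Lz,v\rangle\qquad\text{for all }z\in\Dcal(L),\ v\in E,
\end{equation}
and its spectral projections $P_I$, $I\subset\R$, satisfy
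\begin{equation}\label{eq:spectral}
B(v,v)=\int_\R\lambda\rd\nu_v(\lambda)\qquad\text{for all }v\in E,
\qquad\text{where }\nu_v(I)=\|P_Iv\|^2 .
\end{equation}
This is the operator denoted by $\nabla^2\Lcal_\xi(u_\xi)$ in~\cite{DR}, where it is
needed to state the theorem. We use no other result from operator theory.

The Morse index $n(B)$ is the supremum of the dimensions of the subspaces of $E$ on
which $B$ is negative definite.\footnote{In~\cite{DR} it is the dimension of a
negative definite subspace $N$ that is maximal for inclusion, and it is finite by
the slope condition. This is the same number. Indeed, by maximality $B\ge0$ on the
$B$-orthogonal complement of $N$, and that complement meets every subspace of
dimension greater than $\dim N$ non-trivially.}
Likewise, $p(D^2_\xi W)$ is the largest dimension of a subspace of $\R^m$ on which
$D^2_\xi W$ is positive definite.

\section{Main result}\label{s:main}

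\begin{theorem}\label{thm:main}
Assume Hypotheses 1 and 2, and suppose that
\begin{enumerate}
\item[(a)] $\sigma(L)\cap(0,\gamma)=\emptyset$ for some $\gamma>0$,
\item[(b)] $p(D^2_\xi W)=n(B)$.
\end{enumerate}
Then there is $\delta>0$ such that
\begin{equation}\label{eq:main}
B(v,v)\ge\delta\|v\|_E^2\qquad\text{for all }v\in\Ker D_{u_\xi}F\cap(\Ker B)^\perp .
\end{equation}
In particular, \eqref{eq:goal} holds if $\Ker B=T_{u_\xi}\Ocal_{u_\xi}$.
\end{theorem}

Condition (b) is the generalized slope condition. The theorem contains both
versions of the main result of~\cite{DR}, as we now check.

In the Banach space version \cite[Theorem~6.3]{DR}, our Hypothesis~1 is part of
Hypotheses A and~C, and \eqref{eq:garding} is assumed. Conditions (ii), (iii)
and~(iv) there are $\Ker B=T_{u_\xi}\Ocal_{u_\xi}$, (a) and~(b), and the conclusion
is~\eqref{eq:goal}. We do not need the other assumptions. These include the
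non-degeneracy of $D^2_\xi W$ (condition~(i)), the existence of gradients
$\nabla F_j$ in $\Dcal(L)$ (condition~(v)), and the requirement that the group act
by linear isometries (Hypothesis~B).

The Hilbert space version \cite[Theorem~3.1]{DR} is the case $\|\cdot\|=\|\cdot\|_E$.
There $\hat E=E$, the operator $L$ is bounded, and \eqref{eq:garding} holds
automatically with $\varepsilon=1$ and $C=1+\|L\|$.

\section{A useful lemma}\label{s:lemma}

Let $U:\R^m\to E$ be the derivative of the map $\xi\mapsto u_\xi$ at the chosen
point. The following identities are well known~\cite{gssI,gssII,DR}.

\begin{lemma}\label{lem:identities}
Under Hypothesis 1, $W$ is $C^2$ and, for all $\eta,\eta'\in\R^m$ and $v\in E$,
\begin{align}
B(U\eta,v)&=\eta\cdot D_{u_\xi}F(v),\label{eq:id1}\\
B(U\eta,U\eta')&=-D^2_\xi W(\eta,\eta').\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:stat} in the direction $\eta$ gives~\eqref{eq:id1}. By the
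chain rule and~\eqref{eq:stat}, $D_\xi W(\eta)=-\eta\cdot F(u_\xi)$ throughout $\Omega$.
Hence $W$ is $C^2$ and $D^2_\xi W(\eta,\eta')=-\eta\cdot D_{u_\xi}F(U\eta')$, which
equals $-B(U\eta,U\eta')$ by~\eqref{eq:id1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Put $n=n(B)$. By (b), $D^2_\xi W$ is positive definite on some $n$-dimensional
subspace $W_+\subset\R^m$. By~\eqref{eq:id2}, $B(U\eta,U\eta)<0$ for all non-zero
$\eta\in W_+$. So $X=U(W_+)$ has finite dimension $n$, and there is $\kappa>0$ such
that
\begin{equation}\label{eq:neg}
B(x,x)\le-\kappa\|x\|^2\qquad\text{for all }x\in X .
\end{equation}
Let $P=P_{(-\infty,0)}$ and $Q=P_{\R\setminus\{0\}}$. By \eqref{eq:spectral} and (a),
\begin{equation}\label{eq:pos}
B(w,w)\ge\gamma\|Qw\|^2\qquad\text{for all }w\in E\text{ with }Pw=0 .
\end{equation}

The space $P\hat E$ lies in $\Dcal(L)\subset E$, because $L$ is bounded below. By
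\eqref{eq:spectral}, $B$ is negative definite on it, so $\dim P\hat E\le n=\dim X$.
By \eqref{eq:neg} and~\eqref{eq:pos}, $P$ is injective on $X$. Hence $P$ maps $X$
onto $P\hat E$.

Now let $v\in\Ker D_{u_\xi}F$. Choose $x\in X$ with $Px=Pv$, and put $w=v-x$, so that
$Pw=0$. Since $B(x,v)=0$ by~\eqref{eq:id1}, we have $B(w,w)=B(v,v)+B(x,x)$.
Therefore
\begin{equation}\label{eq:key}
B(v,v)=B(w,w)-B(x,x)\ \ge\ \gamma\|Qw\|^2+\kappa\|x\|^2 .
\end{equation}
Suppose also that $v\perp\Ker B$. As $\Ker L\subset\Ker B$ by~\eqref{eq:L}, we get
$v=Qv=Qw+Qx$. The Cauchy-Schwarz inequality and \eqref{eq:key} then give
\begin{equation}\label{eq:weak}
\|v\|^2\le\bigl(\|Qw\|+\|x\|\bigr)^2\le\Bigl(\frac1\gamma+\frac1\kappa\Bigr)B(v,v).
\end{equation}
Inserting this in \eqref{eq:garding} proves \eqref{eq:main}, with
$\delta=\varepsilon\,(1+C/\gamma+C/\kappa)^{-1}$. \qed

\begin{remark}\label{rem:fewer}
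The constraint on $v$ served only to ensure that $B(x,v)=0$ for $x\in X$. So the
estimate holds for every $v\in E\cap(\Ker B)^\perp$ such that
$\eta\cdot D_{u_\xi}F(v)=0$ for all $\eta\in W_+$.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{The soliton of the cubic Schr\"odinger equation}
The constant $\kappa$ can be computed from the family $u_\xi$, without knowing any
eigenfunction of $L$. Take $E=H^1(\R,\mathbb C)$ with the real $L^2$ scalar product,
and
\[
H(u)=\tfrac12\int|u'|^2-\tfrac14\int|u|^4,\qquad
F(u)=\Bigl(\tfrac12\int|u|^2,\ \tfrac12\operatorname{Im}\int\bar u\,u'\Bigr).
\]
The solitons are $u_\xi(y)=\sqrt2\,k\,e^{i\xi_2y/2}\sech(ky)$, where
$k=(-\xi_1-\xi_2^2/4)^{1/2}>0$. At $\xi=(-1,0)$, the operator $L$ acts on real and
imaginary parts as the P\"oschl-Teller operators $-\partial_y^2+1-6\sech^2y$ and
$-\partial_y^2+1-2\sech^2y$. Their spectra are $\{-3,0\}\cup[1,\infty)$ and
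$\{0\}\cup[1,\infty)$, with simple eigenvalues. So $n(B)=1$ and we may take
$\gamma=1$. The vector $x=\partial_{\xi_1}u_\xi=-2^{-1/2}(y\sech y)'$ satisfies
\[
B(x,x)=\partial_{\xi_1}F_1(u_\xi)=-1,\qquad
\|x\|^2=\tfrac12\int y^2\sech^2y\,\tanh^2y\rd y=\frac{\pi^2+12}{36}.
\]
Hence (b) holds, and \eqref{eq:weak} reads
$B(v,v)\ge\frac{36}{\pi^2+48}\,\|v\|_{L^2}^2$.

\subsection{Optimality of the constant}
Under the hypotheses of Theorem~\ref{thm:main}, the factor $1/\gamma+1/\kappa$ in
\eqref{eq:weak} cannot be replaced by a smaller function of $\gamma$ and $\kappa$. To
see this, let $a>\kappa$ and, in the Euclidean plane, put
\[
L=\operatorname{diag}(-a,\gamma),\quad
x=\bigl(\sqrt{\gamma+\kappa},\sqrt{a-\kappa}\,\bigr),\quad
H(u)=\tfrac12\langle Lu,u\rangle,\quad F(u)=\langle Lx,u\rangle .
\]
Then $u_\xi=\xi x$ solves~\eqref{eq:stat}, and $B(x,x)=-\kappa\|x\|^2$. The kernel of
$F$ is spanned by $v=(\gamma x_2,ax_1)$, and
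\[
\frac{\|v\|^2}{B(v,v)}
=\frac{(a+\gamma)(a\kappa+a\gamma-\gamma\kappa)}{(a+\gamma)\,a\gamma\kappa}
=\frac1\gamma+\frac1\kappa-\frac1a .
\]
It remains to let $a\to\infty$.

\section{On the link with earlier work}\label{s:link}

\subsection{Comparing the proofs}
Our proof begins as in~\cite{gssII,DR}, with Lemma~\ref{lem:identities} and the
space $X$. It ends as in~\cite{stuart,DR}, with the use of \eqref{eq:garding} to
change norms. The difference lies in between. There, \cite{DR} establishes
transversality and strict positivity (Lemmas~4.1 and~4.3), and studies the closure
of the constrained space and its intersection with $\Dcal(L)$ (Lemmas~6.5
and~6.6). It then applies the Kato-Rellich theorem and the invariance of the
essential spectrum to the compression of $L$, and returns from $\Dcal(L)$ to $E$ by
density. The dimension count and \eqref{eq:key} replace all of these steps. We
never compress $L$, which is why no assumption on $\nabla F_j$ is needed.

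The classical argument for $n(B)=1$ is in~\cite{gssI}; see
\cite[Proposition~4.1]{ANP} for a more recent account. It expands both $v$ and a
generator of $X$ in the spectral decomposition of $L$, and obtains $B(v,v)>0$ from
the Cauchy-Schwarz inequality for $B$ on the positive spectral subspace. We
decompose $v$ along $X$ and $\Ker P$ instead. This leaves no cross term to
estimate, and the value of $n(B)$ makes no difference.

The index formulas of~\cite{maddocks,KP,TZ} answer a more general question, since
they count the negative directions that survive the constraints. Such a count
does not by itself give a uniform bound. That step can be supplied by a lemma of
Lin and Zeng \cite[Lemma~12.2]{LZ}, which passes from triviality of the kernel of
a restricted form to its bounded invertibility. Alternatively, one can turn
$E/\Ker B$ into a Pontryagin space and quote the theorem that the orthogonal
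companion of a maximal negative definite subspace is uniformly
positive~\cite{bognar}. Section~\ref{s:proof} amounts to a direct, quantitative
proof of that theorem in the form needed here. The bijectivity of
$P:X\to P\hat E$ is a standard step in that theory, as it is in Sylvester's law of
inertia; see also \cite[Section~2]{TZ}.

Finally, when $n(B)=1$ there is an elementary explicit bound in terms of the angle
between the constraint and the negative eigenvector; see~\cite{HZ} and
\cite[Lemma~4.7]{GS}. It can be sharper than \eqref{eq:weak} when that eigenvector
is known, but the slope condition does not make it positive. For example, it
vanishes for $L=\operatorname{diag}(-1,1,2)$ and the constraint
$v\perp\psi=(1,0,1)$, although $\langle L^{-1}\psi,\psi\rangle<0$.

\subsection{The Grillakis-Shatah-Strauss estimate and non-degeneracy}
In~\cite{gssII}, as restated in \cite[Theorem~9.1]{DR}, the slope condition is
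imposed on the restriction of $D^2_\xi W$ to the centralizer
$\mathfrak g_\xi\subset\R^m$ of $\xi$, and only the constraints $\eta\cdot F$ with
$\eta\in\mathfrak g_\xi$ are kept. Since $p(D^2_\xi W)\le n(B)$ by~\eqref{eq:id2}, this
condition implies (b), and $W_+$ can be chosen inside $\mathfrak g_\xi$. By
Remark~\ref{rem:fewer}, our proof gives that estimate too.

The proof also shows what the non-degeneracy assumption of~\cite{DR} amounts to.
(In a separable Hilbert space, the last assertion below can also be read off from
the index formula of~\cite{TZ}.)

\begin{corollary}\label{cor:nondeg}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\Ker D^2_\xi W=\{\eta\in\R^m\mid\eta\cdot D_{u_\xi}F=0\}.
\]
Thus $D^2_\xi W$ is non-degenerate if and only if $D_{u_\xi}F$ is surjective.
\end{corollary}

\begin{proof}
If $\eta\cdot D_{u_\xi}F=0$, then $\eta\in\Ker D^2_\xi W$ by Lemma~\ref{lem:identities}.
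Conversely, let $\eta\in\Ker D^2_\xi W$ and $v=U\eta$. The same lemma gives
$D_{u_\xi}F(v)=0$ and $B(v,v)=0$. Inequality \eqref{eq:key}, which holds on all of
$\Ker D_{u_\xi}F$, forces $x=0$ and $Qw=0$. So $v=w\in\Ker L\subset\Ker B$, and
$\eta\cdot D_{u_\xi}F=0$ by~\eqref{eq:id1}.
\end{proof}

In \cite[Section~9.2]{DR} it is left open whether Theorem~9.1 of that paper can
apply when its Theorem~3.1 does not, and it is shown that $D^2_\xi W$ would have to
be degenerate. By Corollary~\ref{cor:nondeg}, this cannot happen at a relative
equilibrium where the momentum map has maximal rank.

\begin{thebibliography}{99}

\bibitem{ANP} G.~Alves, F.~Natali and A.~Pastor, \emph{Sufficient conditions for
orbital stability of periodic traveling waves}, arXiv:1611.04771.

\bibitem{bognar} J.~Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974.

\bibitem{DGR} S.~De Bi\`evre, F.~Genoud and S.~Rota Nodari, \emph{Orbital stability:
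analysis meets geometry}, in Nonlinear Optical and Atomic Systems, Lecture Notes in
Math. 2146, Springer, 2015, 147--273.

\bibitem{DR} S.~De Bi\`evre and S.~Rota Nodari, \emph{Orbital stability via the
energy-momentum method: the case of higher dimensional symmetry groups}, Arch.
Ration. Mech. Anal. \textbf{231} (2019), 233--284. Numbering as in arXiv:1605.02523.

\bibitem{GS} Th.~Gallay and V.~\v{S}ver\'ak, \emph{Arnold's variational principle and
its application to the stability of planar vortices}, arXiv:2110.13739.

\bibitem{gssI} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of
solitary waves in the presence of symmetry.~I}, J. Funct. Anal. \textbf{74} (1987),
160--197.

\bibitem{gssII} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of
solitary waves in the presence of symmetry.~II}, J. Funct. Anal. \textbf{94} (1990),
308--348.

\bibitem{HZ} J.~Holmer and M.~Zworski, \emph{Slow soliton interaction with delta
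impurities}, J. Mod. Dyn. \textbf{1} (2007), 689--718.

\bibitem{KP} T.~Kapitula and K.~Promislow, \emph{Stability indices for constrained
self-adjoint operators}, Proc. Amer. Math. Soc. \textbf{140} (2012), 865--880.

\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1980.

\bibitem{LZ} Z.~Lin and C.~Zeng, \emph{Instability, index theorem, and exponential
trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. \textbf{275} (2022).
Numbering as in arXiv:1703.04016.

\bibitem{maddocks} J.~H.~Maddocks, \emph{Restricted quadratic forms and their
application to bifurcation and stability in constrained variational principles},
SIAM J. Math. Anal. \textbf{16} (1985), 47--68.

\bibitem{stuart} C.~A.~Stuart, \emph{Lectures on the orbital stability of standing
waves and application to the nonlinear Schr\"odinger equation}, Milan J. Math.
\textbf{76} (2008), 329--399.

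\bibitem{TZ} H.~Tran and D.~Zhou, \emph{On the Morse index with constraints I: an
abstract formulation}, arXiv:2010.05952.

\bibitem{vk} N.~G.~Vakhitov and A.~A.~Kolokolov, \emph{Stationary solutions of the
wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum
Electron. \textbf{16} (1973), 783--789.

\end{thebibliography}

\end{document}
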